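\documentclass[a4paper,twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\LR}{\leq_{LR}}
\newcommand{\nLR}{\not\leq_{LR}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\m}{\mathbf{m}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Pre}{Pre}

\begin{document}

\title[Least Upper Bounds]{On the Existence of Least Upper Bounds in the LR Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $A$ is LR-below $B$ if every set random relative to $B$ is random relative to $A$. We prove that the LR degrees do not form an upper semilattice. In fact, if $A$ is not $K$-trivial then, for almost every $B$, the sets $A$ and $B$ have no least upper bound. The proof uses perfect sets and a forcing which keeps a reserve of measure.
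\end{abstract}

\maketitle

\section{Introduction}

Oracles can be compared by their ability to detect patterns in random sets. Following Nies \cite{Nies05}, we write $A \LR B$ if every set which is Martin-L\"of random relative to $B$ is also Martin-L\"of random relative to $A$. This preorder is implied by Turing reducibility, and its equivalence classes are the \emph{LR degrees}. The least degree consists of the $K$-trivial sets \cite{Nies05}. Any two sets $A$ and $B$ have the upper bound $A \oplus B$. We are concerned with the next question that one asks about a degree structure: do any two LR degrees have a least upper bound?

It has long been known that $A \oplus B$ need not be the least upper bound \cite{Nies05}. Diamondstone \cite{Diamondstone} showed how far it can be from the least one: any two low sets have a low c.e.\ upper bound, although their join may compute $\emptyset'$. These results exclude one candidate, and leave open whether some other set always serves. See \cite{BLS} and the survey \cite{Barmpalias13} for the structure and its open problems. To our knowledge no pair without a least upper bound has been exhibited before. We show that every nonzero degree belongs to such a pair.

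\begin{theorem}\label{thm:main}
If $A$ is not $K$-trivial then, for almost every $B$, the sets $A$ and $B$ have no least upper bound with respect to $\LR$. Hence the least LR degree is the only one which has a least upper bound with every LR degree.
\end{theorem}

The method comes from Chong, Li, Wang and Yang \cite{CLWY}, who proved that every set of positive measure has a perfect subset not computing a given non-computable set. Their conditions keep a reserve of measure, so that further large sets can be intersected with the given one. Their forcing question ranges over all sufficiently large trees, so the given set is never needed as an oracle, and the Lebesgue Density Theorem supplies the splittings. We use this idea in complementary form, with small covers in place of large trees. We also make the splitting quantitative: above a point of density we take as many branches as the reserve can pay for. An oracle which pays for all these branches is LR-above each of them, but cannot tell which of them is $B$. Related forcings with large trees or small covers appear in \cite{BW,GMN}, where they are used to avoid PA degrees.

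A set is \emph{low for $\Omega$} if Chaitin's number $\Omega$ is random relative to it. In Section \ref{s:perfect} we prove Theorem \ref{thm:main} for sets $A$ which are not low for $\Omega$, by hiding $B$ in a random perfect set. In Section \ref{s:low} we treat the remaining sets. There $A \oplus B$ turns out to be a minimal upper bound, and the forcing produces an upper bound which is not above it.

Our notation is as follows. Binary strings are identified with natural numbers, $\mu$ is Lebesgue measure, and $\Pre(X)$ is the set of finite initial segments of $X$. For non-negative functions, $f = O(g)$ means that $f \leq dg$ everywhere for some constant $d$. Fix a universal prefix-free oracle machine $U$ and let
$$
  \m^X(\sigma) = \sum \{2^{-|\rho|}: U^X(\rho) = \sigma\}.
$$
For $\tau \in 2^n$ and $\sigma < n$, let $\m^\tau(\sigma)$ be the part of this sum contributed by programs of length less than $n$ which halt within $n$ steps and consult only $\tau$. For $\sigma \geq n$ let $\m^\tau(\sigma) = 0$. Let $\delta(\tau,\sigma) = \m^\tau(\sigma) - \m^{\tau \uh (n-1)}(\sigma)$ if $n>0$, and $\delta(\tau,\sigma) = 0$ if $n = 0$. Then $\delta$ is computable, rational and non-negative, and
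$$
  \m^X(\sigma) = \sum_n \delta(X \uh n, \sigma).
$$
A set $X$ is \emph{$K$-trivial relative to $C$} if $\m^C(n) = O(\m^C(X \uh n))$. We use the following known results.
\begin{enumerate}
  \item[(F1)] If $w \geq 0$ is left-c.e.\ relative to $X$ and $\sum_\sigma w(\sigma) < \infty$ then $w = O(\m^X)$. This is the Coding Theorem.
  \item[(F2)] $X \LR Y$ if and only if $\m^X = O(\m^Y)$ (Kjos-Hanssen, Miller and Solomon \cite{KMS}).
  \item[(F3)] If $A$ is not low for $\Omega$ then $\{X: X \LR A\}$ is uncountable (Barmpalias and Lewis \cite{BL}).
  \item[(F4)] If $A \leq_T \emptyset'$ is low for $\Omega$ then $A$ is $K$-trivial (Hirschfeldt, Nies and Stephan \cite{HNS}).
  \item[(F5)] The sets which are $K$-trivial relative to $C$ are closed under $\oplus$ (Downey, Hirschfeldt, Nies and Stephan \cite{DHNS}, relativized).
\end{enumerate}

Fix a computable non-decreasing sequence of rationals $\Omega_n \to \Omega$ with $\Omega_0 = 0$, and put
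\begin{equation}\label{eq:a}
  a_n = 2^{-n} + (\Omega_{n+1} - \Omega_n) + 2^{-n} \sum_{\tau \in 2^n} \sum_\sigma \delta(\tau,\sigma), \qquad t_n = \sum_{i \geq n} a_i.
\end{equation}
The $a_n$ form a computable sequence of positive rationals with sum at most $4$. The reals $t_n$ are uniformly $\emptyset'$-computable. The \emph{weight} of a set $S$ of strings is $\wt(S) = \sum_{\sigma \in S} a_{|\sigma|}$. We say that $G$ \emph{covers} $X$ if $a_n = O(\m^G(X \uh n))$. By (F1) every set covers itself. So by (F2), $X \LR G$ implies that $G$ covers $X$.

Further background can be found in the books of Downey and Hirschfeldt \cite{DH} and Nies \cite{Nies09}.

\section{Perfect Sets below an Upper Bound}\label{s:perfect}

Suppose first that $A$ is not low for $\Omega$. The plan is to put a perfect set of mutually independent candidates for $B$ below a single oracle $A \oplus R$, while leaving only countably many sets between $A$ and $A \oplus R$. There is then no room for all the least upper bounds. The countability comes from a counting argument which Miller \cite{Miller} used for the lower cones of sets that are low for $\Omega$.

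\begin{lemma}\label{lem:interval}
For every $A$ and almost every $R$, there are only countably many $C$ with $A \LR C \LR A \oplus R$.
\end{lemma}

\begin{proof}
Let $f_n(R) = \sum_{\tau \in 2^n} \m^{A \oplus R}(\tau)$. The function $n \mapsto \int f_n \, d\mu$ is left-c.e.\ relative to $A$ and has sum at most $1$. So it is $O(\m^A(n))$. By Fatou's Lemma, for almost every $R$ there is $d$ such that
\begin{equation}\label{eq:io}
  f_n(R) \leq d\, \m^A(n) \quad \text{for infinitely many } n.
\end{equation}
Fix such $R$ and $d$. If $A \LR C \LR A \oplus R$ then, by (F1) and (F2),
$$
  \m^A(n) = O(\m^C(n)) = O(\m^C(C \uh n)) = O(\m^{A \oplus R}(C \uh n)).
$$
So there is a rational $c > 0$ with $\m^{A \oplus R}(C \uh n) \geq c\, \m^A(n)$ for all $n$. Finitely many distinct sets have distinct initial segments at all large lengths. Hence, by \eqref{eq:io}, at most $d/c$ sets $C$ satisfy this inequality for a given $c$.
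\end{proof}

\begin{lemma}\label{lem:tree}
If $A$ is not low for $\Omega$ then there is an $A$-c.e.\ tree $S$ of finite weight with uncountably many infinite paths.
\end{lemma}

\begin{proof}
For a rational $c > 0$ let
$$
  S_c = \{\tau: \m^A(\rho) > c\, a_{|\rho|} \text{ for every initial segment } \rho \text{ of } \tau\}.
$$
This is an $A$-c.e.\ tree and $\wt(S_c) \leq 1/c$. Every $X \LR A$ is covered by $A$, and so is a path on some $S_c$. Now apply (F3).
\end{proof}

\begin{proposition}\label{prp:not-low}
If $A$ is not low for $\Omega$ then, for almost every $B$, the sets $A$ and $B$ have no least upper bound.
\end{proposition}

\begin{proof}
Take $S$ as in Lemma \ref{lem:tree}. The set $[S]$ of its infinite paths is closed and uncountable. So it has a perfect subset, and carries an atomless Borel probability measure $\lambda$.

Regard $R \in 2^\omega$ as a labelling of strings by bits. For $\tau \in 2^n$ let
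$$
  R_\tau = R(\tau \uh 1)\, R(\tau \uh 2) \cdots R(\tau \uh n),
$$
and for $X \in 2^\omega$ let $R_X = \bigcup_n R_{X \uh n}$. If $R$ is chosen according to $\mu$ then each $R_\tau$ and each $R_X$ is uniformly distributed. We claim that almost every $R$ has the following properties:
\begin{enumerate}
  \item $R_X \LR A \oplus R$ for every $X \in [S]$;
  \item $R_Y \nLR A \oplus R_X$ for $(\lambda \times \lambda)$-almost every pair $(X,Y)$;
  \item there are only countably many $C$ with $A \LR C \LR A \oplus R$.
\end{enumerate}

For (1), let $w_R(\sigma) = \sum_{\tau \in S} \delta(R_\tau, \sigma)$. This function is left-c.e.\ relative to $A \oplus R$, and $\m^{R_X} \leq w_R$ for every $X \in [S]$. By the last summand in the definition of $a_n$,
$$
  \int \sum_\sigma w_R(\sigma) \, d\mu(R) \leq \wt(S) < \infty.
$$
So $w_R$ has finite sum for almost every $R$, and (1) follows from (F1) and (F2).

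For (2), note that $\{B: B \LR Z\}$ is null for every $Z$. Indeed, for such a $B$ there is a rational $c > 0$ with $\m^Z(B \uh n) \geq c(n+1)^{-2}$ for all $n$, and at most $(n+1)^2/c$ strings of length $n$ satisfy this inequality. If $X \neq Y$ then, apart from finitely many bits, $R_Y$ is independent of $R_X$. Hence $R_Y \LR A \oplus R_X$ has probability $0$. As $\lambda$ is atomless and $\LR$ is Borel, (2) follows by Fubini's Theorem. Property (3) is Lemma \ref{lem:interval}.

Let $\mathcal{E}$ be the set of pairs $(R,X)$ for which some $C$ satisfies
\begin{equation}\label{eq:between}
  A \LR C \LR A \oplus R \quad \text{and} \quad R_X \LR C \LR A \oplus R_X.
\end{equation}
This set is analytic, hence measurable. Fix $R$ satisfying (2) and (3). If one $C$ satisfies \eqref{eq:between} for both $X$ and $Y$ then $R_Y \LR A \oplus R_X$. So by (2), the Borel set of those $X$ for which a given $C$ satisfies \eqref{eq:between} is $\lambda$-null. By (3), the section of $\mathcal{E}$ at $R$ is a countable union of such sets. Therefore $\mathcal{E}$ is $(\mu \times \lambda)$-null.

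By Fubini's Theorem we can fix $X \in [S]$ such that almost every $R$ satisfies (1) and has $(R,X) \notin \mathcal{E}$. For such an $R$, both $A \oplus R$ and $A \oplus R_X$ are upper bounds of $A$ and $R_X$. A least upper bound would satisfy \eqref{eq:between}, so there is none.

Thus, if $\mathcal{L}$ is the class of sets having a least upper bound with $A$, then $\{R: R_X \in \mathcal{L}\}$ is null. After a permutation of coordinates this class is $\mathcal{L} \times 2^\omega$. So $\mathcal{L}$ is null.
\end{proof}

For $A = \emptyset'$ the appeal to (F3) can be avoided. Compute from $\emptyset'$ an increasing sequence $(n_k)$ with $t_{n_k} < 4^{-k}$, and let $S$ be a perfect tree which splits exactly at the levels $n_k$.

\section{Upper Bounds and Lowness for $\Omega$}\label{s:low}

If $A$ is low for $\Omega$ then no tree as in Lemma \ref{lem:tree} is available to $A$, and an upper bound will have to hide $A$ as well as $B$. We first identify the only possible least upper bound. The next lemma is a form of the argument of Ku\v{c}era and Slaman \cite{KS}.

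\begin{lemma}\label{lem:matching}
Let $X$ be low for $\Omega$. There are $k$ and a computable rational function $\nu \geq 0$ such that
\begin{enumerate}
  \item $\sum_\sigma \nu(\tau,\sigma) \leq a_{|\tau|}$ for every $\tau$, and $\nu(\tau,\sigma) = 0$ unless $\sigma < |\tau|$;
  \item $\sum_n \nu(X \uh n, \sigma) = 2^{-k} \m^X(\sigma)$ for every $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $k$ and an oracle $Z$, allocate closed intervals of reals as follows. At step $n$ go through the finitely many $\sigma$ with $\delta(Z \uh n,\sigma) > 0$, and allocate to each an interval of length $2^{-k}\delta(Z \uh n,\sigma)$. Its left endpoint is the larger of $\Omega_n$ and the right endpoint of the last interval allocated, if there is one. The intervals have disjoint interiors and total length at most $2^{-k}$.

As $\Omega$ is random relative to $X$, we can fix $k$ such that $\Omega$ lies in none of the intervals allocated for $Z = X$. By induction on the order of allocation, all these intervals lie to the left of $\Omega$.

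For $\tau \in 2^n$ run steps $0,\ldots,n$ with oracle $\tau$. Let $\nu(\tau,\sigma)$ be the measure of the part of $[\Omega_n,\Omega_{n+1})$ which has been allocated to $\sigma$. Then (1) holds by \eqref{eq:a}. Intervals allocated after step $n$ do not meet $[\Omega_n,\Omega_{n+1})$, and the sets $[\Omega_n,\Omega_{n+1})$ partition $[0,\Omega)$. So the sum in (2) is the total length allocated to $\sigma$ with oracle $X$, which is $2^{-k}\m^X(\sigma)$.
\end{proof}

Part (2) of the following lemma is a relativization of the theorem that Solovay functions characterize $K$-triviality \cite{BDMN}. We include the proof, since both parts come from Lemma \ref{lem:matching} in the same way.

\begin{lemma}\label{lem:covers}
Suppose that $G$ covers $X$.
\begin{enumerate}
  \item If $X$ is low for $\Omega$ then $X \LR G$.
  \item If $G$ is low for $\Omega$ then $X$ is $K$-trivial relative to $G$.
\end{enumerate}
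\end{lemma}

\begin{proof}
Fix $c > 0$ with $\m^G(X \uh n) \geq c\, a_n$ for all $n$.

(1) Take $k$ and $\nu$ from Lemma \ref{lem:matching} applied to $X$, and let
$$
  w(\sigma) = \sum_\tau \m^G(\tau)\, \frac{\nu(\tau,\sigma)}{a_{|\tau|}}.
$$
Then $w$ is left-c.e.\ relative to $G$ and has sum at most $1$. The terms with $\tau \in \Pre(X)$ give $w(\sigma) \geq c\,2^{-k}\m^X(\sigma)$. So $X \LR G$ by (F1) and (F2).

(2) Take $k$ and $\nu$ from Lemma \ref{lem:matching} applied to $G$. For $x \in 2^\ell$ let
$$
  w(x) = \sum_{n > \ell} \frac{\nu(G \uh n, \ell)}{a_n} \sum_{y \in 2^n,\ y \supseteq x} \m^G(y).
$$
Then $w$ is left-c.e.\ relative to $G$, and $\sum_x w(x) \leq \sum_n \sum_{y \in 2^n} \m^G(y) \leq 1$. The terms with $y = X \uh n$ give $w(X \uh \ell) \geq c\,2^{-k}\m^G(\ell)$. Now apply (F1).
\end{proof}

\begin{proposition}\label{prp:minimal}
If $A \oplus B$ is low for $\Omega$ then it is a minimal upper bound of $A$ and $B$. That is, $A, B \LR C \LR A \oplus B$ implies $A \oplus B \LR C$.
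\end{proposition}

\begin{proof}
Such a $C$ is low for $\Omega$, because $C \LR A \oplus B$, and it covers $A$ and $B$. By Lemma \ref{lem:covers}(2) and (F5), $A \oplus B$ is $K$-trivial relative to $C$. As $a_n = O(\m^C(n))$, it follows that $C$ covers $A \oplus B$. So $A \oplus B \LR C$ by Lemma \ref{lem:covers}(1).
\end{proof}

It remains to find an upper bound which is not above $A \oplus B$. Recall that $B$ is \emph{weakly $2$-random relative to $Z$} if it belongs to no null $\Pi^0_2(Z)$ class.

\begin{theorem}\label{thm:forcing}
Let $A \not\leq_T \emptyset'$ and let $B$ be weakly $2$-random relative to $A \oplus \emptyset'$. Then there is $G$ which covers both $A$ and $B$, such that $A \oplus B \nLR G$.
\end{theorem}

\begin{proof}
The oracle $G$ will be an infinite sequence of strings. A finite or infinite sequence $(\sigma_0,\sigma_1,\ldots)$ is identified with the binary sequence $0^{\sigma_0}10^{\sigma_1}1\cdots$. In particular $\m^p$ is defined for finite sequences $p$, and it increases as $p$ is extended.

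A \emph{condition} is a pair $(p,q)$, where $p$ is a finite sequence of strings, $q$ is rational and
\begin{equation}\label{eq:condition}
  \wt(\ran p \cup \Pre(A) \cup \Pre(B)) < q.
\end{equation}
A condition $(p',q')$ \emph{extends} $(p,q)$ if $p' \supseteq p$ and $q' \leq q$. The difference between the two sides of \eqref{eq:condition} is the reserve. For a rational $c > 0$, say that $(p,q)$ \emph{settles} $c$ if there is $n$ such that
$$
  \m^{p'}((A \oplus B) \uh 4n) \leq c\, a_n \quad \text{for all extensions } (p',q') \text{ of } (p,q).
$$

To show that such conditions are dense, we let $B$ vary. For a finite sequence $p_0$ and positive rationals $q_0$, $c$ and $\epsilon \leq 1$, let $\mathcal{B}(p_0,q_0,c,\epsilon)$ be the class of all $Y$ with the following two properties.
\begin{enumerate}
  \item[(i)] $\wt(\ran p_0 \cup \Pre(A) \cup \Pre(Y)) < q_0 - 2\epsilon$.
  \item[(ii)] Whenever $p \supseteq p_0$ and $\wt(\ran p \cup \Pre(A) \cup \Pre(Y)) < q_0$, for every $n$ and every rational $\zeta > 0$ there is $p' \supseteq p$ such that $\m^{p'}((A \oplus Y) \uh 4n) > c\, a_n$ and
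  $$
    \wt\bigl(\ran p' \setminus (\ran p \cup \Pre(A) \cup \Pre(Y))\bigr) < \zeta.
  $$
\end{enumerate}
All the weights here are reals uniformly computable from $A \oplus \emptyset' \oplus Y$. So this is a $\Pi^0_2(A \oplus \emptyset')$ class.

\begin{lemma}\label{lem:not-dense}
If a condition $(p_0,q_0)$ has no extension which settles $c$, then $B \in \mathcal{B}(p_0,q_0,c,\epsilon)$ for some $\epsilon$.
\end{lemma}

\begin{proof}
By \eqref{eq:condition}, (i) holds for small $\epsilon$. Given $p$, $n$ and $\zeta$ as in (ii), let $v = \wt(\ran p \cup \Pre(A) \cup \Pre(B))$ and choose a rational $q$ with $v < q \leq \min\{q_0, v + \zeta\}$. Then $(p,q)$ extends $(p_0,q_0)$, so it does not settle $c$. Hence it has an extension $(p',q')$ with $\m^{p'}((A \oplus B) \uh 4n) > c\,a_n$. The bound on the new weight follows from \eqref{eq:condition} for $(p',q')$, since $q' \leq v + \zeta$.
\end{proof}

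The next lemma is the heart of the proof. We spend a fixed part of the reserve on many branches of $\mathcal{B}$. Once they are paid for, a fixed amount of $\m$ can be concentrated on $A \uh M$ at almost no further cost, however large $M$ is. Only boundedly many strings can receive this amount.

\begin{lemma}\label{lem:null}
Every class $\mathcal{B} = \mathcal{B}(p_0,q_0,c,\epsilon)$ is null.
\end{lemma}

\begin{proof}
Suppose that $\mu(\mathcal{B}) > 0$. We show that $A \leq_T \emptyset'$. Let
$$
  \gamma = \frac{c\,\epsilon}{16}, \qquad r = \lfloor 1/\gamma \rfloor, \qquad \eta = \frac{\epsilon}{3r+4}.
$$
By the Lebesgue Density Theorem there is a string $\beta$, of length $L$ say, such that $t_L <\eta$ and $\mathcal{B}$ has relative measure greater than $3/4$ above $\beta$. Let $p_1$ be obtained by appending to $p_0$ all initial segments of $A \uh L$ and of $\beta$. Some member of $\mathcal{B}$ extends $\beta$, so (i) gives
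\begin{equation}\label{eq:p1}
  \wt(\ran p_1) < q_0 - 2\epsilon.
\end{equation}
These finitely many objects are fixed from now on. Uniformly in $M \geq L$, we compute from $\emptyset'$ a set $H_M \subseteq 2^M$ which has at most $2r$ elements and contains $A \uh M$.

Since $t_M < \epsilon$, we can use $\emptyset'$ to find $j \geq 0$ and then $N \geq 2M$ with
\begin{equation}\label{eq:jN}
  \epsilon/4 < 2^j t_M < \epsilon \quad \text{and} \quad 2^j t_N < \eta.
\end{equation}
As $t_M \geq 2^{-M}$ and $\epsilon \leq 1$, we have $j \leq M$. A \emph{fan} is a family $D = (y_u: u \in 2^j)$ of strings of length $N$ for which there is $y \in 2^M$ such that $y$ extends $\beta$ and each $y_u$ extends the concatenation $yu$. Let $\Pre(D)$ be the set of initial segments of the $y_u$. It has one string of each length up to $M$, and at most $2^j$ strings of each greater length. Hence
\begin{equation}\label{eq:fan}
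  \wt(\Pre(D) \setminus \ran p_1) \leq t_L + 2^j t_M < \eta + \epsilon.
\end{equation}

Call a fan \emph{good} if at least half of its strings $y_u$ extend to members of $\mathcal{B}$. If $D$ and $u$ are chosen uniformly and independently, then $y_u$ is uniformly distributed over the extensions of $\beta$ of length $N$. So it fails to extend to a member of $\mathcal{B}$ with probability less than $1/4$. By Markov's inequality, more than half of the fans are good. We do not need to decide which ones.

For $x \in 2^M$ and a finite sequence $p$, let $\m^p[x]$ be the sum of $\m^p(z)$ over all strings $z$ such that $|z| \geq 2M$ and $z(2i) = x(i)$ for all $i < M$. Call $x$ \emph{heavy for $p$} if $\m^p[x] \geq \gamma$. This relation is decidable and persists when $p$ is extended. As $\sum_{x \in 2^M} \m^p[x] \leq 1$, at most $r$ strings are heavy for $p$. A \emph{step from $p$} is a finite sequence $p' \supseteq p$ such that
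$$
  \wt(\ran p' \setminus \ran p) < 3\eta
$$
and some string is heavy for $p'$ but not for $p$. The existence of a step is a $\Sigma^0_1$ property of $p$ and $M$.

Given a fan $D$, append the elements of $\Pre(D)$ to $p_1$. Then, using $\emptyset'$, take steps for as long as there is one, each time choosing the first one found. This stops after at most $r$ steps, at a sequence $p_D$. Let $H(D)$ be the set of strings heavy for $p_D$. By \eqref{eq:p1} and \eqref{eq:fan},
\begin{equation}\label{eq:pD}
  \wt(\ran p_D) + 3\eta < q_0 - 2\epsilon + (\eta + \epsilon) + 3\eta r + 3\eta = q_0.
\end{equation}

We claim that $A \uh M \in H(D)$ if $D$ is good. Choose $I \subseteq 2^j$ with $|I| \geq 2^{j-1}$, and for each $u \in I$ a member $Y_u$ of $\mathcal{B}$ extending $y_u$. Let
$$
  W = \Pre(A) \cup \bigcup_{u \in I} \Pre(Y_u).
$$
The initial segments of $A \uh L$ and of each $y_u$ occur in $p_D$. So by \eqref{eq:jN},
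\begin{equation}\label{eq:W}
  \wt(W \setminus \ran p_D) \leq t_L + 2^j t_N < 2\eta.
\end{equation}
Choose $M' > M$ with $\sum_{M \leq n < M'} a_n \geq t_M/2$, and let $\zeta = \eta/(|I|(M'-M))$. Starting from $p_D$, apply (ii) to $Y_u$, $n$ and $\zeta$ successively for all pairs $(u,n)$ with $u \in I$ and $M \leq n < M'$. Every sequence $p$ obtained along the way satisfies
$$
  \wt(\ran p \setminus (\ran p_D \cup W)) < \eta.
$$
By \eqref{eq:pD} and \eqref{eq:W} it therefore satisfies $\wt(\ran p \cup W) < q_0$, so the next application of (ii) is legitimate. We end with $p' \supseteq p_D$ such that $\wt(\ran p' \setminus \ran p_D) < 3\eta$ and
$$
  \m^{p'}((A \oplus Y_u) \uh 4n) > c\,a_n \quad \text{for all } u \in I \text{ and } M \leq n < M'.
$$
The strings $(A \oplus Y_u) \uh 4n$ are pairwise distinct, because $2n \geq M + j$ and $Y_u \uh (M+j) = yu$. Each of them contributes to $\m^{p'}[A \uh M]$. Hence
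$$
  \m^{p'}[A \uh M] \geq 2^{j-1} \cdot c \cdot \frac{t_M}{2} > \frac{c\,\epsilon}{16} = \gamma.
$$
If $A \uh M$ were not heavy for $p_D$ then $p'$ would be a step from $p_D$, contrary to the choice of $p_D$. This proves the claim.

Let $H_M$ consist of the strings which lie in $H(D)$ for more than half of the fans $D$. There are finitely many fans, so $H_M$ is computable from $\emptyset'$ uniformly in $M$. It contains $A \uh M$, and $|H_M| \leq 2r$ because each $H(D)$ has at most $r$ elements. Thus $A$ is a path on the $\emptyset'$-computable tree
$$
  \{x: x \uh M \in H_M \text{ whenever } L \leq M \leq |x|\},
$$
which has at most $2r$ infinite paths. So $A$ is an isolated path and $A \leq_T \emptyset'$, a contradiction.
\end{proof}

By Lemmata \ref{lem:not-dense} and \ref{lem:null} and the choice of $B$, for each $c$ the conditions which settle $c$ are dense. Moreover, any element of $\Pre(A) \cup \Pre(B)$ can be appended to $p$ without affecting \eqref{eq:condition}. So there is a sequence of conditions $(p_s,q_s)$, each extending the one before, such that every rational $c > 0$ is settled by one of them and $G = \bigcup_s p_s$ lists every element of $\Pre(A) \cup \Pre(B)$.

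The set $\ran G$ is $G$-c.e.\ and has finite weight. By (F1), applied to the function which is $a_{|\sigma|}$ for $\sigma \in \ran G$ and $0$ elsewhere, $G$ covers $A$ and $B$. On the other hand,
$$
  \inf_n \frac{\m^G((A \oplus B) \uh 4n)}{a_n} = 0,
$$
whereas $a_n = O(\m^{A \oplus B}((A \oplus B) \uh 4n))$ by (F1). So $A \oplus B \nLR G$ by (F2).
\end{proof}

\begin{corollary}\label{cor:low}
Let $A$ be low for $\Omega$ and not $K$-trivial, and let $B$ be weakly $2$-random relative to $A \oplus \emptyset'$. Then $A \oplus B$ is a minimal upper bound of $A$ and $B$, and these two sets have no least upper bound.
\end{corollary}

\begin{proof}
The set $B$ is random relative to $A \oplus \Omega$, and $\Omega$ is random relative to $A$. By van Lambalgen's Theorem relative to $A$, the set $A \oplus B$ is low for $\Omega$, and hence so is $B$. By Proposition \ref{prp:minimal}, $A \oplus B$ is a minimal upper bound, and a least upper bound would be LR-equivalent to it.

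By (F4), $A \not\leq_T \emptyset'$. Let $G$ be given by Theorem \ref{thm:forcing}. By Lemma \ref{lem:covers}(1), $G$ is an upper bound of $A$ and $B$, and it is not above $A \oplus B$.
\end{proof}

Theorem \ref{thm:main} now follows. Proposition \ref{prp:not-low} and Corollary \ref{cor:low} together give its first assertion. For the second, note that a $K$-trivial set is LR-below every set \cite{Nies05}.

\begin{corollary}\label{cor:semilattice}
The LR degrees do not form an upper semilattice, and so are not elementarily equivalent to the Turing degrees. Almost every pair of sets has a minimal upper bound but no least one, and there are such pairs of arithmetical sets.
\end{corollary}

\begin{proof}
Every $2$-random set $A$ is low for $\Omega$ by van Lambalgen's Theorem, and is not $K$-trivial. Apply Corollary \ref{cor:low} to the pairs $(A,B)$ in which $A$ is $2$-random and $B$ is Martin-L\"of random relative to $(A \oplus \emptyset')'$. These pairs form a Borel class of measure $1$ which has arithmetical members.
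\end{proof}

For the c.e.\ and the $\Delta^0_2$ degrees, elementary differences between LR reducibility and Turing reducibility were found earlier by Barmpalias \cite{Barmpalias10}.

\section{Questions}\label{s:questions}

Three problems are left open by the arguments above. In Theorem \ref{thm:main} the set $A$ may be c.e., but both proofs need $B$ to be far more random than a $\Delta^0_2$ set can be.

\begin{question}
Are there two c.e.\ sets, or two $\Delta^0_2$ sets, with no least upper bound in the LR degrees?
\end{question}

Measure enters through the expected weight of a random branch in Proposition \ref{prp:not-low}, and through the density of $\mathcal{B}$ in Lemma \ref{lem:null}. Neither step has an evident analogue for category.

\begin{question}
If $A$ is not $K$-trivial, is the class of sets having a least upper bound with $A$ meager?
\end{question}

Finally, Proposition \ref{prp:minimal} provides minimal upper bounds only when the join is low for $\Omega$.

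\begin{question}
Do any two LR degrees have a minimal upper bound?
\end{question}

\end{document}
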